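# A short proof of the Druet–Jüngel theorem on pressure-driven fluid mixtures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Druet and Jüngel constructed global weak solutions for a mixture of $N$ species transported by a common Darcy velocity in a curvilinear polyhedron. We give a short proof of their theorem that quotes no boundary regularity theory and does not approximate the velocity field. The proof works in every bounded Lipschitz domain and also gives uniqueness for the nonlinear system.

## 1. Introduction

### The theorem

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded Lipschitz domain, let $T,\kappa>0$, and put $Q=\Omega\times(0,T)$. For $\rho=(\rho_1,\dots,\rho_N)$ we consider

$$
\begin{gathered}
\partial_t\rho_i+\operatorname{div}(\rho_iv)=0,\qquad v=-\kappa\nabla p,\qquad p=G(\Lambda(\rho))\quad\text{in }Q,\\
v\cdot\nu=0\ \text{ on }\partial\Omega\times(0,T),\qquad \rho(0)=\rho^0 .
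\end{gathered}\tag{1}
$$

We assume:

- **(H1)** $G\in C^1(0,\infty)$ and $G'>0$. We set $G(0)=G(0+)\in[-\infty,\infty)$.
- **(H2)** $\Lambda:[0,\infty)^N\to[0,\infty)$ is continuous, positively homogeneous of degree one, and positive away from $0$.
- **(H3)** $\rho^0\in L^\infty(\Omega;[0,\infty)^N)$, $\sum_i\rho_i^0\ge c_0>0$, and $p^0:=G(\Lambda(\rho^0))\in H^1(\Omega)$.

A *test function* is a Lipschitz function $\phi$ on $\overline Q$ with $\phi(T)=0$. It is *interior* if it vanishes near $\partial\Omega\times[0,T]$. Given $v\in L^1(Q;\mathbb R^n)$, write $L=\partial_t+v\cdot\nabla$. We call $y\in L^\infty(Q;\mathbb R^k)$ a *$v$-solution* with datum $y^0\in L^\infty(\Omega;\mathbb R^k)$ if

$$
\int_Q y\,L\phi+\int_\Omega y^0\phi(0)=0\tag{2}
$$

for all test functions. It is an *interior $v$-solution* if (2) holds for all interior test functions.

A *weak solution* of (1) is a function $\rho\in L^\infty(Q;[0,\infty)^N)$ such that:

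- $p=G(\Lambda(\rho))\in L^2(0,T;H^1(\Omega))$;
- $\rho$ is a $v$-solution with datum $\rho^0$, where $v=-\kappa\nabla p$;
- $\operatorname{div}v\in L^\sigma(Q)$ for some $\sigma>1$, and $v\cdot\nu=0$ in the usual weak sense: for a.e. $t$,

$$
\int_\Omega (v\cdot\nabla\psi+\psi\operatorname{div}v)=0\qquad\text{for all }\psi\in H^1(\Omega)\cap L^\infty(\Omega).\tag{3}
$$

**Theorem 1.** *Assume (H1)–(H3).*

*(a) Problem (1) has a weak solution $\rho$ with*
$$v\in L^\infty(0,T;L^2(\Omega)),\qquad \operatorname{div}v\in L^2(0,T;L^\sigma(\Omega))\quad\text{for all }1\le\sigma<\tfrac n{n-1}.$$

*(b) For this $v$, $\rho$ is the only interior $v$-solution with datum $\rho^0$.*

*(c) $\rho$ is the only weak solution of (1).*

### Previous results

The main theorem of Druet and Jüngel [DJ, Theorem 2] gives a weak solution with $v\in L^2(Q)$ and $\operatorname{div}v\in L^\sigma(Q)$ for some $\sigma>4/3$, together with uniqueness for the continuity equation. Besides (H1)–(H3), it assumes that $n=3$, that $\partial\Omega$ is piecewise $C^2$, that $sG'(s)$ is $C^2$, and that $\Lambda$ is convex and $C^2$ in the open orthant. It is contained in (a) and (b), which allow every $\sigma<3/2$ when $n=3$. Part (c) covers the stronger reading of its uniqueness statement, in which $v$ is also unknown.

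I know of no other proof of that theorem. Jacobs [Ja] constructs Lagrangian solutions with vacuum, but in $\mathbb R^n$ and for a pressure that is a power of the total density. The uniqueness theorem of Crippa, De Rosa, Inversi and Nesi [CDIN] applies in Lipschitz domains, but assumes $v\in L^\infty$, $\operatorname{div}v\in L^1_tL^\infty_x$ and a strong condition on the normal flux. Some boundary analysis is needed: for general fields of locally bounded variation, a vanishing weak normal trace does not give uniqueness [CDS].

### What is new

We keep three things from [DJ]: the scalar equation for $w=\Lambda(\rho)$, an idea that goes back to [GP, BHIM]; its Galerkin solution; and the use of cutoffs $\chi$ for which $v\cdot\nabla\chi$ is small. The other steps are replaced as follows.

| Step | In [DJ] | Here |
|---|---|---|
| $\sigma>4/3$ | Zanger's $W^{1,q}$ theorem with $q>3$ [Z] | One translation identity, (7) |
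| No flux through $\partial\Omega$ | $H^{1/2+\delta}$ regularity of the gradient on polyhedra [ABDG], and a fractional Hardy inequality | The same identity and weak compactness |
| Construction of $\rho$ | Smoothing of $v$ and $\rho^0$, characteristics, error estimates, passage to the limit | One inequality and Hahn–Banach |
| $\rho\ge0$, $\Lambda(\rho)=w$, uniqueness | Bounds on the approximations and two uses of renormalization theory | One statement: closed cones are invariant |

Zanger's theorem can be avoided because (7) bounds $\|\nabla U\|_{L^q}$ by the *square root* of $\|\Delta U\|_{L^2}$, for $U$ bounded in $H^1$. This gains integrability in time, so exponents $q<3$ suffice.

The translation method is due to Savaré [S]. Density results like the one proved in Lemma 2 were derived by Costabel and Dauge [CD] from the $H^{3/2}$ theory of Jerison and Kenig [JK]; here density follows directly from (7). The commutator computation in Lemma 4 is that of DiPerna and Lions [DL], and its use for homogeneous functions is familiar from [ABD]. All of these steps are proved below.

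### Facts used

We write $\|\cdot\|$ for $L^2$ norms. Apart from basic functional analysis and Sobolev space theory, the proof of Theorem 1 uses two textbook facts. Neither concerns boundaries.

**(F1) Sobolev inequality** [DPV, Theorem 6.5]. If $P\in L^2(\mathbb R^n)$, $0<s<1$ and $q=2n/(n-2s)$, then
$$\|P\|_{L^q}^2\le C\|P\|^2+C\int_{|z|<1}\frac{\|P(\cdot+z)-P\|^2}{|z|^{n+2s}}\,dz .$$

**(F2) Interior regularity.** Let $O'\subset O$ be open sets with $\operatorname{dist}(O',\partial O)>0$, and let $1<\sigma\le2$. If $u\in W^{1,\sigma}(O)$ and $\Delta u\in L^\sigma(O)$, then
$$\|u\|_{W^{2,\sigma}(O')}\le C\big(\|\Delta u\|_{L^\sigma(O)}+\|u\|_{W^{1,\sigma}(O)}\big).$$
For $\sigma=2$ this is Plancherel's theorem after a cutoff. The case $\sigma<2$ is the Calderón–Zygmund estimate and is used only for (c).

## 2. The Neumann problem

We first work above a graph. Let $\gamma:\mathbb R^{n-1}\to\mathbb R$ be Lipschitz, and set
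$$d(x)=x_n-\gamma(x'),\qquad D=\{d>0\},\qquad S_h=\{0<d<h\}.$$
The vector $\nabla d$ is bounded and depends only on $x'$. For $\psi\in H^1(D)$ write $\psi[s](x')=\psi(x',\gamma(x')+s)$, so that $\psi[0]$ is the trace. Integration along vertical lines gives

$$
\|\psi[s]-\psi[0]\|^2\le s\int_{S_s}|\nabla\psi|^2 .\tag{4}
$$

Let $X$ be the space of all $V\in H^1(D)$ for which there are $f\in L^2(D)$ and $g\in L^2(\mathbb R^{n-1})$ with

$$
-\int_D\nabla V\cdot\nabla\psi=\int_D f\psi+\int_{\mathbb R^{n-1}}g\,\psi[0]\qquad\text{for all }\psi\in H^1(D).\tag{5}
$$

The *data* $f,g$ are determined by $V$, and $X$ is a Hilbert space with $\|V\|_X^2=\|V\|_{H^1}^2+\|f\|^2+\|g\|^2$. By the Gauss–Green formula, every $V\in H^2(D)$ lies in $X$, with $f=\Delta V$ and $g=\nabla d\cdot(\nabla V)[0]$.

**Lemma 2.** *Let $V\in X$ and $A=\|f\|\,\|\nabla V\|+\|g\|^2$. With constants independent of $V$ and $h$:*

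*(i) $\|\nabla V\|_{L^q(D)}^2\le C_q(A+\|\nabla V\|^2)$ for $2\le q<\frac{2n}{n-1}$.*

*(ii) The quantity*
$$R_h(V)=\frac1h\int_{S_h}|\nabla d\cdot\nabla V-g(x')|^2\,dx$$
*is at most $CA$, and tends to $0$ as $h\to0$.*

*Proof.* Let $P$ be the extension of $\nabla V$ by zero to $\mathbb R^n$, and put
$$E(z)=\|P(\cdot+z)-P\|^2=2\int_{\mathbb R^n}P\cdot\big(P-P(\cdot+z)\big).$$
For $h>0$ write $E_h=E(he_n)$ and $V_h=V(\cdot+he_n)\in H^1(D)$. Since $P=0$ on $\{-h<d<0\}$,

$$
\int_{S_h}|\nabla V|^2\le E_h.\tag{6}
$$

Taking $\psi=V_h-V$ in (5) gives

$$
E_h=2\int_D f\,(V_h-V)+2\int_{\mathbb R^{n-1}}g\,(V[h]-V[0]).\tag{7}
$$

By (4) and (6), $E_h\le 2h\|f\|\,\|\nabla V\|+2\|g\|\sqrt{hE_h}$. Young's inequality yields

$$
E_h\le4Ah.\tag{8}
$$

(i) For every unit vector $e$ close to $e_n$, the set $D$ is also a Lipschitz epigraph in the direction $e$. In the new coordinates (5) holds with the same $f$ and a boundary datum of comparable norm, because in both coordinate systems $dx'$ is comparable to surface measure. So (8) gives $E(he)\le CAh$ for $n$ linearly independent directions $e$. Since $\sqrt E$ is even and subadditive, $E(z)\le CA|z|$ for all $z$. Now apply (F1) with $s<1/2$.

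(ii) The bound follows from (6) and (8). Thus the seminorms $R_h^{1/2}$ are uniformly bounded on $X$. For $V\in H^2(D)$, applying (4) to $\nabla V$ gives $R_h(V)\le Ch\|V\|_{H^2}^2\to0$. It remains to show that $H^2(D)$ is dense in $X$.

Let $V\in X$. By (F2), $V_s\in H^2(D)$ for $s>0$. Its data are $f(\cdot+se_n)$ and $g_s=\nabla d\cdot(\nabla V)[s]$. By (6) and (8),
$$\frac1h\int_0^h\|g_s\|^2\,ds\le CA\qquad\text{for all }h>0.$$
Hence $V_{s_k}$ is bounded in $X$ along some sequence $s_k\to0$. It converges to $V$ in $L^2(D)$, and therefore weakly in $X$. So the subspace $H^2(D)$ is weakly dense in $X$, hence dense. ∎

A partition of unity transfers this to $\Omega$.

**Lemma 3.** *There are Lipschitz functions $\chi_h:\Omega\to[0,1]$, $0<h<1$, with compact support and with $\chi_h\to1$ pointwise as $h\to0$, such that the following holds. Suppose that $U\in H^1(\Omega)$, $\Delta U\in L^2(\Omega)$, and*
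$$-\int_\Omega\nabla U\cdot\nabla\psi=\int_\Omega\psi\,\Delta U\qquad\text{for all }\psi\in H^1(\Omega).$$
*Put $M=\|U\|_{H^1}(\|U\|_{H^1}+\|\Delta U\|)$. Then:*

*(i) $\|\nabla U\|^2_{L^q(\Omega)}\le C_qM$ for $2\le q<\frac{2n}{n-1}$.*

*(ii) $\|\nabla U\cdot\nabla\chi_h\|^2_{L^1(\Omega)}$ is at most $CM$, and tends to $0$ as $h\to0$.*

*Proof.* Choose nonnegative $\zeta_0,\dots,\zeta_m\in C_c^\infty(\mathbb R^n)$ with sum $1$ on $\overline\Omega$, such that $\zeta_0$ is supported in $\Omega$ and, for $j\ge1$, $\Omega$ coincides near $\operatorname{supp}\zeta_j$ with a rotated Lipschitz epigraph $D_j=\{d_j>0\}$. Let $D_0$ be a half-space containing $\overline\Omega$.

Fix $j$ and drop the index. Put $V=\zeta U$ and $W=U\nabla\zeta$, extended by zero to $D$. Test the equation for $U$ with $\zeta\psi$, and apply Gauss–Green to $\int_D W\cdot\nabla\psi$. This shows that $V\in X$, with
$$f=\zeta\Delta U+2\nabla\zeta\cdot\nabla U+U\Delta\zeta,\qquad g=\nabla d\cdot W[0].$$
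Hence $A+\|\nabla V\|^2\le CM$, and (i) follows by summing over $j$.

Next, $\zeta\,\nabla d\cdot\nabla U=(\nabla d\cdot\nabla V-g)-\nabla d\cdot(W-W[0])$. By (4),
$$\frac1h\int_{S_h}|\zeta\,\nabla d\cdot\nabla U|^2\le 2R_h(\zeta U)+Ch\|U\|_{H^1}^2 .$$
Take a smooth $\theta:\mathbb R\to[0,1]$ with $\theta=1$ on $(-\infty,\frac12]$ and $\theta=0$ on $[1,\infty)$, and set
$$\chi_h=1-\sum_{j\ge1}\zeta_j\,\theta(d_j/h).$$
This function vanishes near $\partial\Omega$ and tends to $1$ in $\Omega$. The $j$th summand is supported, within $\Omega$, in a set of measure $O(h)$. So Cauchy–Schwarz and the preceding estimate give
$$\|\nabla U\cdot\nabla\chi_h\|_{L^1}^2\le C\sum_{j\ge1}R_h(\zeta_jU)+Ch\|U\|_{H^1}^2,$$
where the $j$th term is computed in $D_j$. Lemma 2(ii) finishes the proof. ∎

## 3. The continuity equation preserves cones

In this section $v\in L^1(Q;\mathbb R^n)$ is any field with

$$
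v\in L^1(0,T;W^{1,1}(\Omega'))\qquad\text{for all }\Omega'\Subset\Omega .\tag{9}
$$

**Lemma 4.** *Let $y$ be an interior $v$-solution with datum $y^0$. For $b\in C^1(\mathbb R^k)$ and interior test functions $\phi$,*

$$
\int_Q b(y)L\phi+\int_\Omega b(y^0)\phi(0)=\int_Q\big(y\cdot\nabla b(y)-b(y)\big)\,\phi\operatorname{div}v.\tag{10}
$$

*If $F:\mathbb R^k\to\mathbb R$ is continuous and positively homogeneous of degree one, then $F(y)$ is an interior $v$-solution with datum $F(y^0)$.*

*Proof.* Let $y_\varepsilon=y*\eta_\varepsilon$ be a standard mollification in $x$, considered on $Q'=\Omega'\times(0,T)$ with $\Omega'\Subset\Omega$. By (2), $y_\varepsilon$ is absolutely continuous in $t$, its initial value is $y^0*\eta_\varepsilon$, and
$$Ly_\varepsilon(x,t)=\int y(x-\varepsilon z,t)\,\frac{v(x,t)-v(x-\varepsilon z,t)}{\varepsilon}\cdot\nabla\eta(z)\,dz .$$
The difference quotient is bounded in $L^1(Q')$, uniformly in $z$ and small $\varepsilon$. For each $z$ it converges in $L^1(Q')$ to $(z\cdot\nabla)v$, while the translates of $y$ converge to $y$ boundedly and in measure. Since $\int z_j\partial_i\eta=-\delta_{ij}$, we get $Ly_\varepsilon\to-y\operatorname{div}v$ in $L^1(Q')$.

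Integration by parts gives
$$\int_Q b(y_\varepsilon)L\phi+\int_\Omega b(y_\varepsilon(0))\phi(0)=-\int_Q\phi\,\big(\nabla b(y_\varepsilon)\cdot Ly_\varepsilon+b(y_\varepsilon)\operatorname{div}v\big).$$
Letting $\varepsilon\to0$ proves (10).

Now let $\eta$ be a mollifier on $\mathbb R^k$, and put $b_\delta(\xi)=\int F(\xi-\delta z)\eta(z)\,dz$. This is homogeneous of degree one in $(\xi,\delta)$, so Euler's identity gives
$$\xi\cdot\nabla b_\delta-b_\delta=-\delta\,\partial_\delta b_\delta=\int F(\xi-\delta z)\operatorname{div}\big(z\eta(z)\big)\,dz .$$
As $\delta\to0$, this tends to $0$ locally uniformly, because $\int\operatorname{div}(z\eta)=0$. Also $b_\delta\to F$ locally uniformly. Pass to the limit in (10). ∎

**Lemma 5.** *Assume (9) and*

$$
v\cdot\nabla\chi_h\to0\quad\text{in }L^1(Q).\tag{11}
$$

*Let $K\subset\mathbb R^k$ be a closed cone, not necessarily convex. If $y$ is an interior $v$-solution and $y^0\in K$ a.e., then $y\in K$ a.e.*

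*Proof.* The function $F=\operatorname{dist}(\cdot,K)$ is continuous and positively homogeneous of degree one. By Lemma 4, $F(y)$ is an interior $v$-solution with datum $0$. The test function $(T-t)\chi_h(x)$ gives
$$\int_QF(y)\chi_h=\int_Q(T-t)F(y)\,v\cdot\nabla\chi_h\longrightarrow0 .$$
Hence $F(y)=0$ a.e. ∎

## 4. Proof of Theorem 1(a) and (b)

**Step 1: the scalar equation.** Let $w^0=\Lambda(\rho^0)$. By (H2) and (H3), $w_*\le w^0\le w^*$ for some constants $0<w_*<w^*$. Put
$$B(s)=\kappa\int_1^s\tau G'(\tau)\,d\tau .$$
Then $B(w^0)=(B\circ G^{-1})(p^0)\in H^1(\Omega)$. Let $\beta\in C^1(\mathbb R)$ equal $B^{-1}$ on $[B(w_*),B(w^*)]$ and be affine on either side of this interval. Then $\beta'$ is bounded above and below by positive constants.

Take increasing finite-dimensional subspaces $Z_k\subset H^1(\Omega)$ with dense union. By Peano's theorem there are local solutions $U_k(t)\in Z_k$ of
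$$\int_\Omega\big(\beta'(U_k)\,\partial_tU_k\,\psi+\nabla U_k\cdot\nabla\psi\big)=0\qquad(\psi\in Z_k),$$
with initial values chosen so that $U_k(0)\to B(w^0)$ in $H^1(\Omega)$. Taking $\psi=\partial_tU_k$ gives
$$\int_0^t\!\!\int_\Omega\beta'(U_k)|\partial_tU_k|^2+\tfrac12\|\nabla U_k(t)\|^2=\tfrac12\|\nabla U_k(0)\|^2 .$$
So the $U_k$ extend to $[0,T]$ and are bounded in $H^1(Q)\cap L^\infty(0,T;H^1(\Omega))$. A subsequence converges, weakly in $H^1(Q)$ and a.e., to some $U$ in this space. The function $w=\beta(U)$ satisfies $w(0)=w^0$ and, for a.e. $t$,

$$
\int_\Omega(\partial_tw\,\psi+\nabla U\cdot\nabla\psi)=0\qquad\text{for all }\psi\in H^1(\Omega).\tag{12}
$$

Testing with $(w-w^*)^+$ and $(w_*-w)^+$ gives $w_*\le w\le w^*$. Hence $U=B(w)$.

**Step 2: the velocity.** Define
$$v=-\kappa\nabla G(w)=-\frac{\nabla U}{w}\in L^\infty(0,T;L^2(\Omega)).$$
By (12), $w$ is a $v$-solution with datum $w^0$. Replacing $\psi$ by $\psi/w$ in (12), for bounded $\psi\in H^1(\Omega)$, gives (3) with
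$$\operatorname{div}v=-\frac{\partial_tw+v\cdot\nabla w}{w}.$$
In particular, $|\operatorname{div}v|\le C(|\partial_tw|+|\nabla U|^2)$.

By (12), Lemma 3 applies to $U(t)$ for a.e. $t$, with $\Delta U=\partial_tw$ and
$$M(t)\le C\big(1+\|\partial_tw(t)\|\big)\in L^2(0,T).$$
Part (i), with $q=2\sigma$, gives $\operatorname{div}v\in L^2(0,T;L^\sigma(\Omega))$ for $1\le\sigma<n/(n-1)$. Part (ii) and dominated convergence in $t$ give (11). Finally, (9) follows from (F2), since $|\nabla v|\le C(|\nabla^2U|+|\nabla U|^2)$.

**Step 3: the densities.** If $\phi$ is a test function, so is $|\phi|$. Since $w$ is a $v$-solution,
$$w_*\int_\Omega|\phi(0)|\le\int_\Omega w^0|\phi(0)|=-\int_Qw\,L|\phi|\le w^*\|L\phi\|_{L^1(Q)} .$$
Thus $L\phi\mapsto-\int_\Omega\rho_i^0\phi(0)$ is a well-defined bounded linear functional on a subspace of $L^1(Q)$. By Hahn–Banach, it is represented by some $\rho_i\in L^\infty(Q)$. This says exactly that $\rho$ is a $v$-solution with datum $\rho^0$.

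**Step 4: two cones.** The pair $(\rho,w)$ is a $v$-solution whose datum takes values in the closed cone
$$K=\{(\xi,\Lambda(\xi)):\xi\in[0,\infty)^N\}.$$
By Lemma 5, $\rho\ge0$ and $\Lambda(\rho)=w$. Therefore $v=-\kappa\nabla G(\Lambda(\rho))$, which proves (a).

For (b), apply Lemma 5 with $K=\{0\}$ to the difference of two interior $v$-solutions. ∎

This completes the proof of [DJ, Theorem 2]. The remaining two sections are complements.

## 5. Nonlinear uniqueness: proof of Theorem 1(c)

Let $\tilde\rho$ be any weak solution, with pressure $\tilde p$ and velocity $\tilde v$, and put $\tilde w=\Lambda(\tilde\rho)$. We may assume $1<\sigma\le2$. By (F2) applied to $\tilde p(t)$, the field $\tilde v$ satisfies (9). Lemma 4 with $F(\xi)=\Lambda(|\xi_1|,\dots,|\xi_N|)$ shows that $\tilde w$ is an interior $\tilde v$-solution with datum $w^0$.

We first extend this equation to all test functions. Fix $b_1\in C^1(\mathbb R)$ with $b_1(s)=0$ for $s\le\frac12$ and $b_1(s)=s$ for $s\ge1$, and put $b(s)=\delta b_1(s/\delta)$. Then $b(\tilde w)$ is a bounded Lipschitz function of $\tilde p$, so it lies in $L^2(0,T;H^1(\Omega))$. By (3), for every test function $\phi$,
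$$\int_Qb(\tilde w)\,\tilde v\cdot\nabla\phi=-\int_QJ\phi,\qquad J=\tilde v\cdot\nabla\big(b(\tilde w)\big)+b(\tilde w)\operatorname{div}\tilde v\in L^1(Q).$$
After this substitution, identity (10) for $\tilde w$ contains no spatial derivative of $\phi$. Applying it to $\chi_h\phi$ and letting $h\to0$ shows that (10) holds for all test functions. On $[0,\infty)$, both $b(s)-s$ and $sb'(s)-b(s)$ are $O(\delta)$ uniformly. Letting $\delta\to0$, we find that $\tilde w$ is a $\tilde v$-solution.

Put $\tilde U=B(\tilde w)$, with $B(0)=B(0+)$. The derivative $(B\circ G^{-1})'=\kappa G^{-1}$ is bounded on the range of $\tilde p$. Hence $\tilde U\in L^2(0,T;H^1(\Omega))$ and $\nabla\tilde U=-\tilde w\tilde v$. Subtracting the equations for $w$ and $\tilde w$ gives
$$\int_Q(w-\tilde w)\,\partial_t\phi=\int_Q\nabla(U-\tilde U)\cdot\nabla\phi .$$
By density this holds for all $\phi\in H^1(Q)$ with $\phi(T)=0$. Oleinik's classical test function $\phi(t)=\int_t^T(U-\tilde U)\,ds$ gives
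$$\int_Q(w-\tilde w)\big(B(w)-B(\tilde w)\big)+\tfrac12\|\nabla\phi(0)\|^2=0 .$$
Since $B$ is strictly increasing, $\tilde w=w$. Hence $\tilde v=v$, and $\tilde\rho=\rho$ by (b). ∎

## 6. Classical solutions

For completeness we recover the companion result [DJ, Theorem 1]. The existence argument is essentially the one in [DJ], which is already short, and I claim no novelty for it.

**Corollary 6.** *In addition to (H1)–(H3), let $0<\alpha<1$ and assume that $sG'(s)$ is $C^2$, $\partial\Omega\in C^{2+\alpha}$, $\rho^0\in C^{1+\alpha}(\overline\Omega)$, $p^0\in C^{2+\alpha}(\overline\Omega)$ and $\partial_\nu p^0=0$. Then (1) has a unique classical solution $\rho\in C^{1+\alpha,1}(\overline Q;[0,\infty)^N)$ with $p\in C^{2+\alpha,1+\alpha/2}(\overline Q)$.*

*Proof.* As in [DJ], we use the following scalar result [LSU, Chapter V, Theorem 7.4]. Let $a\in C^2(\mathbb R)$ be positive and constant outside a bounded interval. Let $\partial\Omega$ and $w^0$ be of class $C^{2+\alpha}$, with $\partial_\nu w^0=0$. Then the Neumann problem for $\partial_tw=\operatorname{div}(a(w)\nabla w)$ with $w(0)=w^0$ has a solution in $C^{2+\alpha,1+\alpha/2}(\overline Q)$.

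Here $G\in C^3$, so $w^0=G^{-1}(p^0)$ is admissible. Choose $a=B'$ on $[w_*,w^*]$. The maximum principle keeps $w$ in this interval, so $G(w)\in C^{2+\alpha,1+\alpha/2}(\overline Q)$. The field $v=-\kappa\nabla G(w)$ is continuous, $C^{1+\alpha}$ in $x$ uniformly in $t$, and tangent to $\partial\Omega$. Its flow therefore preserves $\overline\Omega$.

Let $Y(x,t)$ be the initial point of the trajectory through $(x,t)$. Then $Y\in C^{1+\alpha,1}(\overline Q)$ and $LY=0$. Set
$$\rho(x,t)=w(x,t)\,\frac{\rho^0(Y(x,t))}{w^0(Y(x,t))} .$$
This function is nonnegative, has the stated regularity, and equals $\rho^0$ at $t=0$. Homogeneity gives $\Lambda(\rho)=w$. From $Lw=-w\operatorname{div}v$ we get $L\rho=-\rho\operatorname{div}v$, so $\rho$ solves (1).

Every such classical solution is a weak solution, so uniqueness follows from Theorem 1(c). ∎

## References

[ABD] L. Ambrosio, F. Bouchut, C. De Lellis, Well-posedness for a class of hyperbolic systems of conservation laws in several space dimensions, *Comm. Partial Differential Equations* 29 (2004), 1635–1651.

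[ABDG] C. Amrouche, C. Bernardi, M. Dauge, V. Girault, Vector potentials in three-dimensional non-smooth domains, *Math. Methods Appl. Sci.* 21 (1998), 823–864.

[BHIM] M. Bertsch, D. Hilhorst, H. Izuhara, M. Mimura, A nonlinear parabolic-hyperbolic system for contact inhibition of cell-growth, *Differ. Equ. Appl.* 4 (2012), 137–157.

[CD] M. Costabel, M. Dauge, Un résultat de densité pour les équations de Maxwell régularisées dans un domaine lipschitzien, *C. R. Acad. Sci. Paris Sér. I* 327 (1998), 849–854.

[CDIN] G. Crippa, L. De Rosa, M. Inversi, M. Nesi, Normal traces and applications to continuity equations on bounded domains, arXiv:2405.11486.

[CDS] G. Crippa, C. Donadello, L. V. Spinolo, Initial-boundary value problems for continuity equations with BV coefficients, *J. Math. Pures Appl.* 102 (2014), 79–98.

[DJ] P.-E. Druet, A. Jüngel, Analysis of cross-diffusion systems for fluid mixtures driven by a pressure gradient, *SIAM J. Math. Anal.* 52 (2020), 2179–2197; arXiv:1911.10160.

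[DL] R. J. DiPerna, P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, *Invent. Math.* 98 (1989), 511–547.

[DPV] E. Di Nezza, G. Palatucci, E. Valdinoci, Hitchhiker's guide to the fractional Sobolev spaces, *Bull. Sci. Math.* 136 (2012), 521–573.

[GP] M. E. Gurtin, A. C. Pipkin, A note on interacting populations that disperse to avoid crowding, *Quart. Appl. Math.* 42 (1984), 87–94.

[Ja] M. Jacobs, Lagrangian solutions to the porous media equation and reaction diffusion systems, arXiv:2208.01792.

[JK] D. Jerison, C. E. Kenig, The Neumann problem on Lipschitz domains, *Bull. Amer. Math. Soc.* 4 (1981), 203–207.

[LSU] O. A. Ladyženskaja, V. A. Solonnikov, N. N. Ural'ceva, *Linear and Quasilinear Equations of Parabolic Type*, Amer. Math. Soc., 1968.

[S] G. Savaré, Regularity results for elliptic equations in Lipschitz domains, *J. Funct. Anal.* 152 (1998), 176–201.

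[Z] D. Z. Zanger, The inhomogeneous Neumann problem in Lipschitz domains, *Comm. Partial Differential Equations* 25 (2000), 1771–1808.
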